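\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Dec}{Dec}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Exact Multitask Costs in the Decision Tree Model,\\ up to a Flat Fee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Boolean functions $f_1,\ldots,f_l$ on a common input, the decision tree depth needed to compute a subcollection is a monotone, subadditive function of that subcollection. Drucker showed that every such `economic cost function' $C$ arises in this way, after scaling and up to a factor $1\pm\epsilon$. We show that neither scaling nor multiplicative error is needed: for every $C$ there are total Boolean functions for which each nonempty subcollection $X$ costs \emph{exactly} $C(X)+\Delta$. The flat fee $\Delta=O(l^8)$ depends on neither $C$ nor $X$. When the nonzero values of $C$ lie within a constant factor of one another, a fee of $O(l)$ suffices, and this is optimal. We also give a cost function on three tasks no positive multiple of which can be realized without a fee.

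The proof uses a data structure that we call a `maze', together with an amortization scheme in which an algorithm that has something expensive to check is excused from later work.
\end{abstract}

\section{Introduction}

Suppose that we want the parities of two sets of input bits, of sizes $a$ and $b$. We must read the union of the two sets, and by adjusting their overlap we can make the joint cost any integer from $\max(a,b)$ to $a+b$. So for two functions on a common input, every conceivable pattern of savings occurs. For three or more functions it is much less clear which patterns are possible.

Drucker \cite{Dru} began the systematic study of this question. Let $F=\{f_1,\ldots,f_l\}$ be a collection of Boolean functions on a common input. For a set of `tasks' $X\subseteq[l]$, let $C_F(X)$ be the least depth of a deterministic decision tree that outputs $f_i$ for all $i\in X$. This is the \emph{multitask cost function} of $F$. If the $f_i$ are nonconstant, then $C_F$ is an \emph{economic cost function}: it is integer-valued, zero at $\emptyset$ and positive elsewhere, monotone, and subadditive. The main theorem of \cite{Dru} is an approximate converse. For every economic cost function $C$ and every $\epsilon>0$, there are an integer $T>0$ and a collection $F$ with
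\[(1-\epsilon)\,T\cdot C(X)\le C_F(X)\le(1+\epsilon)\,T\cdot C(X)\qquad\text{for all }X.\]
In that proof $T$ is at least exponential in $l$, and the error bound grows as a power of $T$. We know of no subsequent improvement. It is natural to ask whether the error can be removed altogether and, if not, how small it can be made.

\subsection{Our Results}

Define the \emph{spread} of an economic cost function $C$ on $l$ tasks as
\[m=\min\left\{\,l,\ \left\lceil \frac{C([l])}{\min_i C(\{i\})}\right\rceil\right\}.\]
The spread is unchanged by scaling $C$, and it never exceeds $l$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute integer constant $\kappa$ with the following property. Let $C$ be an economic cost function on $l$ tasks, with spread $m$, and let $\Delta\ge\kappa lm^7$ be an integer. Then there is a collection $F$ of $l$ total Boolean functions such that
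\[C_F(X)=C(X)+\Delta\qquad\text{for every nonempty }X\subseteq[l].\]
In particular, $\Delta=\kappa l^8$ works for every $C$.
\end{theorem}

Thus the error does not grow with the values of $C$, and it is the same for all $X$. In the scaled setting of \cite{Dru} we obtain:

\begin{corollary}\label{scaled}
Let $C$ be an economic cost function on $l$ tasks, with spread $m$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ and every integer $T\ge\kappa lm^7/\epsilon$, some $F$ has $TC\le C_F\le(1+\epsilon)TC$.
\item[(ii)] If $C(X\cup Y)<C(X)+C(Y)$ for all nonempty $X,Y$, then for every integer $T>\kappa l^8$, some $F$ has $C_F=TC$ exactly.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{main} to $TC$. For (ii), apply it with $\Delta=\kappa l^8$ to the function equal to $TC(X)-\Delta$ on nonempty $X$. This function is economic because $T>\Delta$.
\end{proof}

The embedding of the query model into the comparison model in \cite{Dru} preserves costs exactly, so both statements hold in the comparison model too.

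Is the fee needed? Let $C^*$ be the cost function on three tasks that equals $1$ on singletons and pairs, and $2$ on the triple. Drucker observed that $C^*$ is not a multitask cost function. It turns out that no amount of scaling helps, and that in general the fee must grow with $l$. (Logarithms are to base $2$.)

\begin{theorem}\label{limits}
\begin{itemize}
\item[(a)] For every collection $F$ of nonconstant functions and all nonempty $X,Y,Z$,
\[C_F(X\cup Y\cup Z)\le C_F(X\cup Y)+\max\{C_F(X\cup Z),\,C_F(Y\cup Z)\}-1.\]
Hence no positive multiple of $C^*$ is a multitask cost function.
\item[(b)] For every large $l$ there is an economic cost function $C$, with values in $\{0,1,2\}$ and equal to $1$ on singletons, with the following property. If $C_F(X)<C_F(Y)$ whenever $C(X)<C(Y)$, then $C_F(\{i\})>l-3\log l-3$ for some $i$.
\end{itemize}
\end{theorem}

By part (a), the theorem of \cite{Dru} is false for $\epsilon=0$. So for fixed $l\ge3$, the best general bound on the additive error in realizing $TC$ is $\Theta(1)$ as $T$ grows.

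By part (b), some cost function of spread $2$ needs a fee of $l-O(\log l)$. Letting the error depend on $X$ does not change the order of this bound: for that $C$ and $T=\lfloor l/2\rfloor$, every $C_F$ differs from $TC$ by at least $T/2$ somewhere. Likewise, any approximation with $\epsilon<1/3$ needs $T=\Omega(l)$. For bounded spread, then, Theorem \ref{main} and Corollary \ref{scaled}(i) have the optimal dependence on $l$. For unrestricted spread we do not determine the exponent: the least fee that always suffices is $\Omega(l)$ and $O(l^8)$.

\subsection{Outline and Methods}

We start from the same idea as \cite{Dru}. Each set $Y$ of tasks has a test that costs $C(Y)$ queries, and $f_i$ can equal $1$ only if the tests of all sets $Y\ni i$ succeed. To prove that $f_i=0$ for all $i\in X$, an algorithm must exhibit failed tests for a family of sets covering $X$, which costs at least $C(X)$. The error arises when a test \emph{succeeds}, since the algorithm then has other tests to check.

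To pay for this checking, we cut each test into \emph{stages} of slowly decreasing size. A stage affects the output only if it comes with a valid \emph{hint}, which certifies that no test succeeded in the preceding few stages. An algorithm that sees a success may therefore skip the next few stages, and the queries it saves are enough to read the current stage in full.

For this to work a stage must be small, although it serves $2^l-1$ sets $Y$. We therefore let all the tests share one table, called a \emph{maze}. Each test begins at its own `entrance' and then follows pointers. Entrances may overlap a little, but an adversary can keep the rest of the walks disjoint.

Overlaps and rounding cause a small loss at each stage, and the number of stages is unbounded. To keep these losses from adding up, we link each stage to the next. An algorithm that changes its covering family then pays for an extra stage, while one that keeps its family gains little in total. A last step turns the bounded error that remains into a flat fee.

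Several of our tools have precedents. Storing certificates in the input is the idea behind the tables of \cite{Dru}, the pointer functions of G\"o\"os, Pitassi and Watson \cite{GPW}, and the cheat sheets of Aaronson, Ben-David and Kothari \cite{ABK}. As in \cite{Dru}, we protect stored data with a resilient encoding; ours is the linear one of Chor et al.\ \cite{CGHFRS}. The entrances resemble Siegel's expander-based hash functions \cite{Sie}, and the adversary for a maze adapts the closure argument for expanders from proof complexity (see \cite{ABRW}). We do not need the separation of Savick\'y on which \cite{Dru} relies.

\section{Definitions and Preliminary Results}

\subsection{Cost Functions and Decision Trees}

We index subcollections by subsets of $[l]=\{1,\ldots,l\}$. An integer-valued function $C$ on these subsets is \emph{economic} if
\begin{itemize}
\item[(1)] $C(\emptyset)=0$, and $C(X)>0$ for $X\neq\emptyset$;
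\item[(2)] $X\subseteq Y$ implies $C(X)\le C(Y)$;
\item[(3)] $C(X\cup Y)\le C(X)+C(Y)$.
\end{itemize}
Decision trees are deterministic, query one input bit at a time, and never repeat a query. We use the notation $C_F$ even if some members of $F$ are constant, as may happen in intermediate constructions.

\begin{proof}[Proof of Theorem \ref{limits}]
(a) Run an optimal tree for $X\cup Y$, stopping after at most $C_F(X\cup Y)-1$ queries. If the answers determine $(f_i)_{i\in X}$, finish by running an optimal tree for $Y\cup Z$. Otherwise the tree has one more variable to query. This variable determines $(f_i)_{i\in X\cup Y}$, and flipping it changes $(f_i)_{i\in X}$. So an optimal tree for $X\cup Z$ must query it on the present input, and running that tree finishes the job. For $TC^*$ the inequality would read $2T\le 2T-1$.

(b) For each family $\mathcal{A}$ of $\lfloor l/2\rfloor$-element sets, put $C(X)=2$ if $X\in\mathcal{A}$ or $|X|>\lfloor l/2\rfloor$, and $C(X)=1$ for all other nonempty $X$. This gives at least $2^{2^l/(l+1)}$ economic cost functions.

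Let $d=\lfloor l-3\log l\rfloor-3$. A collection of $l$ trees of depth $d$ mentions at most $l2^d$ variables. After renaming these, we see that collections whose members all have depth at most $d$ give at most $(2l2^d)^{l2^d}\le 2^{2^l/(8l)}$ functions $C_F$. Each of them respects the strict inequalities of at most $2^l$ of our functions $C$, since $\{X:C(X)=2\}$ must be obtained by thresholding $C_F$. For large $l$ we have $l+2^l/(8l)<2^l/(l+1)$, so some $C$ requires a member of depth at least $d+1$.
\end{proof}

\subsection{Levels}

The costs of single tasks may differ enormously, and a cheap task cannot afford to read a table built for expensive ones. The next lemma sorts the tasks into levels and divides each cost $C(Y)$ among the levels. Given levels $\lev(i)$, we write $\lev(Y)=\max_{i\in Y}\lev(i)$.

\begin{lemma}\label{levels}
Let $C$ be economic with spread $m$. There are an integer $L\le m$, positive numbers $\theta_1,\ldots,\theta_L$ with $\theta_{h+1}\ge2\theta_h$, and levels $\lev(i)\in[L]$, such that the following holds. Every nonempty $Y$ has an index $\tp(Y)\le\lev(Y)$ and a decomposition $C(Y)=\sum_{h=1}^L d_h(Y)$ with these properties:
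\begin{itemize}
\item[(a)] $\theta_h/(4m)\le d_h(Y)\le2\theta_h$ for $h\le\tp(Y)$, and $d_h(Y)=0$ for $h>\tp(Y)$;
\item[(b)] $\sum_{g=\tp(Y)}^{\lev(Y)}\theta_g\le 8m\,d_{\tp(Y)}(Y)$;
\item[(c)] every nonempty $Z\subseteq Y$ has $C(Z)\le\theta_{\lev(Z)}$ and $C(Z)\le\sum_{h\le\lev(Z)}d_h(Y)$;
\item[(d)] in every partition of $Y$ into nonempty pieces, some $m$ or fewer pieces have costs summing to at least $C(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the tasks so that $c_i=C(\{i\})$ is nondecreasing. Either $m=l$ or $C([l])\le mc_1$, and in both cases $C([i])\le mc_i$. Part (d) follows from subadditivity if there are at most $m$ pieces. If there are more, then $m<l$, and any $m$ pieces cost at least $mc_1\ge C([l])$.

Round each $C([i])$ up to a power of two. Let $\theta_1<\cdots<\theta_L$ be the distinct results, and let $\theta_{\lev(i)}$ be the result for $i$. Clearly $L\le l$. If $m<l$, then $2^{L-1}\le\theta_L/\theta_1<2m\le2^m$, so again $L\le m$. Taking $i=\max Y$ shows that
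\begin{equation}\label{sandwich}
C(Y)\le\theta_{\lev(Y)}\le 2m\,C(Y).
\end{equation}

Put $\theta_0=0$, and let $\tp(Y)$ be the least $h\ge1$ with $C(Y)\le2\theta_h$. For $h<\tp(Y)$ put $d_h(Y)=\theta_h-\theta_{h-1}$, which lies in $[\theta_h/2,\theta_h]$. For $h=\tp(Y)$ put $d_h(Y)=C(Y)-\theta_{h-1}$. This is at most $2\theta_h$ and at least $C(Y)/2\ge\theta_{\lev(Y)}/(4m)$. The remaining $d_h(Y)$ are zero. Now (a) and (b) follow. The sum in (c) equals either $\theta_{\lev(Z)}$ or $C(Y)$, so (c) follows from (\ref{sandwich}) and monotonicity.
\end{proof}

\subsection{Resilient Decoders}

The following fact is standard \cite{CGHFRS}.

\begin{claim}\label{decoder}
For every $a\ge1$ there is a map $\Dec_a:\{0,1\}^{5a}\to\{0,1\}^a$ that remains onto when any $a$ or fewer of its input bits are fixed, to any values.
\end{claim}

\begin{proof}
Choose a random $a\times5a$ matrix over $\mathbb{F}_2$. A given nonzero combination of its rows has weight at most $a$ with probability at most $2^{5aH(1/5)-5a}<2^{-a}$, where $H$ is the binary entropy. So for some matrix all such combinations have weight greater than $a$. Its rows stay independent when any $a$ columns are deleted.
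\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{First Steps}

Most of the work goes into the following approximate statement.

\begin{lemma}\label{approx}
There is an absolute integer constant $\kappa'\ge1$ such that, for every economic $C$ on $l$ tasks with spread $m$, some collection $F$ of total Boolean functions satisfies
\[C(X)-\kappa' lm^7\le C_F(X)\le C(X)\qquad\text{for all }X.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} from Lemma \ref{approx}]
Let $E=\kappa' l(2m)^7$, and let $\Delta\ge2E+l+1$. We first build, for each $S\subseteq[l]$, a collection $F^S$ of nonconstant functions such that
\begin{equation}\label{branch}
C_{F^S}(X)\le C(X)+\Delta-l\quad\text{for all nonempty }X,\text{ with equality if }X=S.
\end{equation}
For $S=\emptyset$, let all $l$ functions equal the same variable.

For $S\ne\emptyset$, define $C_S(X)=C(X)+2E$ if $X\supseteq S$, and $C_S(X)=C(X)+E$ for all other nonempty $X$. This is an economic cost function of spread at most $2m$. Apply Lemma \ref{approx} to it, and replace the functions with indices outside $S$ by constants. For the resulting collection $G$, the number $e=C_G(S)-C(S)$ lies in $[E,2E]$. If $X\supseteq S$, then $C_G(X)=C_G(S)\le C(X)+e$. Otherwise $C_G(X)=C_G(X\cap S)\le C(X)+E\le C(X)+e$.

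Now XOR every member of $G$ with the parity of the same $\Delta-l-e\ge1$ new variables. Every path of a correct tree must query all of them, so each nonempty set becomes more expensive by exactly $\Delta-l-e$. This gives (\ref{branch}).

The input to $F$ consists of an $l$-bit \emph{selector}, naming a set $S$, and a separate block of variables for each $F^S$. The function $f_i$ is the $i$th function of the selected collection. Reading the selector first shows that $C_F(X)\le C(X)+\Delta$.

Conversely, consider any tree for a nonempty set $X$. Set the selector to $X$, and set all blocks other than that of $F^X$ to zero. By (\ref{branch}), some setting of the remaining block forces $C(X)+\Delta-l$ queries to that block. On this input, for each of the $l$ selector bits, the tree must query either that bit or a variable in the block selected by flipping it. This is because the functions on that block are nonconstant. These are $l$ further queries.
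\end{proof}

\subsection{Cells and Mazes}

Fix $C$, $l$ and $m$ as in Lemma \ref{approx}. Let $K$ be a sufficiently large absolute integer constant; $K_0$ and $K_1$ will denote absolute constants that do not depend on $K$. Put
\[R=Km^2,\qquad N=Kl,\]
and let $s$ be the least power of two with $s\ge2R\log R$. Then $R\log s\le s$. We will often use the bounds $1/4\le(1-1/R)^R\le1/2$.

A \emph{cell} is a group of $3s$ variables, divided into a \emph{control block} and two \emph{strips}, numbered $0$ and $1$, of $s$ variables each. The \emph{bit} of the cell is the parity of its control block. The cell \emph{fires} if the strip named by its bit consists entirely of ones. With $2s$ queries we can learn the bit of a cell and whether it fires.

A \emph{maze} is a finite set of cells on disjoint variables, together with two objects for each nonempty $Y\subseteq[l]$:
\begin{itemize}
\item an \emph{entrance} $H_Y$, which is a fixed set of cells;
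\item a \emph{walk}, which is an infinite sequence of cells, each determined by $Y$ and the bits of the cells before it in the sequence.
\end{itemize}
The \emph{overlap} of a family $\Y$ of sets is
\[\ov(\Y)=\sum_{Y\in\Y}|H_Y|-\Big|\bigcup_{Y\in\Y}H_Y\Big|.\]

Consider the following game. An adversary keeps an assignment $z$ of bits to all cells. An opponent names up to $n$ cells, one at a time. Each time, the adversary may change $z$ on cells that are not yet frozen, and then the named cell becomes \emph{frozen}. We call the maze \emph{$n$-secure} if the adversary can maintain the following condition throughout.
\begin{quote}
For every family $\Y$ and all integers $w(Y)\ge0$: if, under $z$, the first $w(Y)$ cells of the walk of $Y$ are frozen for each $Y\in\Y$, then these initial segments together contain at least $\sum_{Y\in\Y}w(Y)-\ov(\Y)$ distinct cells.
\end{quote}

We will need a whole sequence of mazes $M_1,\ldots,M_J$ with small total overlap. A \emph{track} is a pair $(Y,I)$, where $Y$ is a nonempty set of tasks and $I\subseteq[J]$ is a nonempty interval. A set of tracks is \emph{admissible} if tracks with the same $Y$ have disjoint intervals, and each $j$ lies in the intervals of at most $2m$ tracks. Its \emph{total overlap} is the sum over $j$ of the overlap, in $M_j$, of the sets $Y$ that have a track containing $j$.

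\begin{lemma}\label{mazes}
Let $\sigma_1,\ldots,\sigma_J$ be real numbers with $\sigma_{j+1}=(1-1/R)\sigma_j$ and $\sigma_J\ge N$. There are mazes $M_1,\ldots,M_J$ such that
\begin{itemize}
\item[(i)] $M_j$ has at most $K_0m\sigma_j$ cells;
\item[(ii)] $M_j$ is $\lceil8m\sigma_j\rceil$-secure;
\item[(iii)] every admissible set of $p$ tracks has total overlap at most $mlR+p(N/8-1)$.
\end{itemize}
\end{lemma}

Note that the bound in (iii) does not depend on the lengths of the tracks.

\subsection{Application of Mazes}

We postpone the proof of Lemma \ref{mazes} and use it to prove Lemma \ref{approx}.

\paragraph{The functions.}
Take the levels and decompositions of Lemma \ref{levels}. Let $t_j=(1-1/R)^j$, and for each \emph{stage} $j\ge1$ let $\lambda_j=t_{j-1}-t_j=t_{j-1}/R$. Thus $\sum_{j\ge1}\lambda_j=1$. For each level $h$ and stage $j$, put
\[\sigma_{h,j}=\frac{\lambda_j\theta_h}{s},\qquad
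w_{h,j}(Y)=\left\lfloor\frac{t_{j-1}d_h(Y)}{2s}\right\rfloor-\left\lfloor\frac{t_jd_h(Y)}{2s}\right\rfloor.\]
The numbers $w_{h,j}(Y)$ are nonnegative integers. By telescoping, for every finite interval $I$ of stages,
\begin{equation}\label{telescope}
2s\sum_{j\ge1}w_{h,j}(Y)\le d_h(Y),\qquad
2s\sum_{j\in I}w_{h,j}(Y)\ge d_h(Y)\sum_{j\in I}\lambda_j-2s.
\end{equation}

Let $J_h\ge0$ be the number of stages with $\sigma_{h,j}\ge N$. For each $h$ with $J_h\ge1$, Lemma \ref{mazes} gives mazes $M_{h,1},\ldots,M_{h,J_h}$. We say that $M_{h,j}$ \emph{exists} if $1\le j\le J_h$. Note that $J_h$ is nondecreasing in $h$. We say that $Y$ \emph{succeeds} in an existing maze $M_{h,j}$ if one of the first $w_{h,j}(Y)$ cells of its walk fires.

For each existing $M_{g,j}$ we also create a \emph{hint} $(g,j)$. Its purpose is to name one position in each strip of each existing maze $M_{h,j'}$ with $h\le g$ and $j-R\le j'<j$. In this range $\lambda_{j'}\le4\lambda_j$, and $\sum_{h\le g}\theta_h\le2\theta_g$. So the list of positions takes at most
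\[16K_0Rm\,\sigma_{g,j}\log s\le16K_0m\lambda_j\theta_g\]
bits. Let $a_{g,j}$ be the larger of the bit length of this list and $\lceil\lambda_j\theta_g\rceil$. The hint is a block of $5a_{g,j}$ variables, and the list is read from the start of its image under $\Dec_{a_{g,j}}$. The hint is \emph{valid} if every named position holds a zero. In that case no cell of the mazes in question fires.

The input consists of all the mazes and hints, on disjoint variables. For a task $i$ of level $g$ and a stage $j\le J_g$, define $\phi_{i,j}=1$ if and only if
\begin{itemize}
\item hint $(g,j)$ is valid, and
\item every $Y\ni i$ succeeds in some existing maze $M_{h,j'}$ with $h\le g$ and $j'\in\{j,j+1\}$.
\end{itemize}
Finally, let $f_i=\bigvee_{j\le J_g}\phi_{i,j}$, an empty OR being $0$.

We can evaluate $\phi_{i,j}$ for all tasks $i$ of level $g$ at once by brute force: read hint $(g,j)$, the positions it names, and all mazes of level at most $g$ in stages $j$ and $j+1$. By Lemma \ref{mazes}(i) and the bound above, doing this for both $j-1$ and $j$ takes at most
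\begin{equation}\label{brute}
K_1m\lambda_j\theta_g
\end{equation}
queries, for a suitable $K_1$.

\paragraph{The upper bound.}
Fix a nonempty $Y$. We compute $(f_i)_{i\in Y}$ in two phases. Call a stage \emph{$g$-hot} if Phase 1 finds a firing cell in that stage, in a maze of level at most $g$. Call a $g$-hot stage $j$ a \emph{$g$-alarm} if none of the stages $j-R,\ldots,j-1$ is $g$-hot.

\begin{itemize}
\item[]\textbf{Phase 1:} Go through the stages $j=1,2,\ldots$ in order, and through all levels $h$ within each stage. \emph{Skip} the pair $(h,j)$ if $M_{h,j}$ does not exist, or if one of the stages $j-R,\ldots,j-1$ is $h$-hot. Otherwise read the first $w_{h,j}(Y)$ cells of the walk of $Y$ in $M_{h,j}$, using at most $2s$ queries per cell.
\item[]\textbf{Phase 2:} For each $g\le\lev(Y)$ and each $g$-alarm $j$, evaluate $\phi_{i,j}$ and (if $j>1$) $\phi_{i,j-1}$ by brute force, for all tasks $i$ of level $g$.
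\end{itemize}

To check correctness, let $i\in Y$ have level $g$, and let $j\le J_g$. If one of the stages $j-R,\ldots,j-1$ is $g$-hot, then hint $(g,j)$ cannot be valid, and $\phi_{i,j}=0$. If none of them is, but $j$ or $j+1$ is $g$-hot, then the first such stage is a $g$-alarm, and Phase 2 evaluates $\phi_{i,j}$. In the remaining case, no existing maze of level at most $g$ in stage $j$ or $j+1$ was skipped, and $Y$ succeeded in none of them. So again $\phi_{i,j}=0$.

Now we count queries. Give each pair $(h,j)$ an allowance of $2s\,w_{h,j}(Y)$, \emph{whether or not $M_{h,j}$ exists}. By (\ref{telescope}), the allowances total at most $C(Y)$. The pairs that are not skipped pay for Phase 1. We show that the skipped pairs pay for Phase 2.

Phase 1 reads nothing above level $\tp(Y)$, so for $g\ge\tp(Y)$ the $g$-alarms are just the $\tp(Y)$-alarms. Charge the work for a $g$-alarm $j$ to the $h$-alarm $j$, where $h=\min\{g,\tp(Y)\}$. By (\ref{brute}) and Lemma \ref{levels}(a,b), the total charge to an $h$-alarm $j$ is at most
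\[8K_1m^2\lambda_jd_h(Y).\]
This alarm causes the pairs $(h,j+1),\ldots,(h,j+R)$ to be skipped. Distinct $h$-alarms are more than $R$ stages apart, so these groups of pairs are disjoint. By (\ref{telescope}), the allowance of the group is at least
\[\tfrac14R\lambda_jd_h(Y)-2s\ \ge\ \tfrac18R\lambda_jd_h(Y).\]
For the last step, note that $M_{h,j}$ exists, so that $R\lambda_jd_h(Y)\ge RsN/(4m)\ge16s$. Since $R=Km^2$, the allowance covers the charge once $K\ge64K_1$. Hence $C_F(Y)\le C(Y)$.

\paragraph{The adversary.}
For the lower bound, we answer queries as follows. Queries to hints are answered with $0$. In each strip, the first $s-1$ queries are answered with $1$ and the last with $0$.

In each maze $M_{h,j}$ we run the strategy from Lemma \ref{mazes}(ii). We name a cell when it receives its $s$th query, before answering that query. If more than $\lceil8m\sigma_{h,j}\rceil$ cells receive $s$ queries, the maze is \emph{overrun}, and we stop changing $z$. Queries to a control block are answered with $0$, except for the last, which is answered so that the bit of the cell agrees with $z$.

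Run a correct tree for a nonempty set $X$ against this adversary. At the end, call a cell \emph{spent} if it has received at least $2s$ queries. A cell that is not spent can still be made to fire. Indeed, if its control block has been fully read, then neither strip has. If not, then at least one strip has not been fully read, and we can still select it.

Say that $Y$ is \emph{blocked} in $M_{h,j}$ if that maze is overrun, or if the first $w_{h,j}(Y)$ cells of the walk of $Y$ under the final $z$ are all spent. The answers given in each maze can be completed in two useful ways:
\begin{itemize}
\item a \emph{quiet} completion, in which every strip contains a zero;
\item a \emph{loud} completion, in which every $Y$ that is not blocked succeeds.
\end{itemize}
The first is clear, and so is the second if the maze is overrun. Otherwise, give each spent cell its bit from $z$, and make every other cell fire. The walk of a set that is not blocked then agrees with its walk under $z$ until it reaches a cell that is not spent, and this cell fires.

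Let $Q_{h,j}$ be the number of queries made to $M_{h,j}$. If $\Y$ is a family of at most $2m$ sets, all blocked in $M_{h,j}$, then
\begin{equation}\label{mazecost}
Q_{h,j}\ge2s\Big(\sum_{Y\in\Y}w_{h,j}(Y)-\ov(\Y)\Big).
\end{equation}
If the maze is not overrun, this follows from security, since spent cells are frozen. If it is overrun, then $Q_{h,j}\ge8ms\sigma_{h,j}$, while each $w_{h,j}(Y)\le\sigma_{h,j}+1\le2\sigma_{h,j}$.

\begin{claim}\label{reasons}
Let $i\in X$ have level $g$, and let $j\ge1$. At least one of the following holds:
\begin{itemize}
\item[(A)] hint $(g,j)$ exists and has received at least $\lambda_j\theta_g$ queries;
\item[(B)] some $Y\ni i$ is blocked in every existing maze $M_{h,j'}$ with $h\le g$ and $j'\in\{j,j+1\}$.
\end{itemize}
\end{claim}

\begin{proof}
If $j>J_g$, then (B) holds vacuously. So let $j\le J_g$, and suppose that both statements fail. Complete the mazes of stages $j$ and $j+1$ loudly, and all others quietly. Hint $(g,j)$ has received fewer than $a_{g,j}$ queries, so by Claim \ref{decoder} it can be completed to a valid hint. This gives $\phi_{i,j}=1$, and so $f_i=1$. But completing every maze quietly gives $f_i=0$. The tree has therefore not determined $f_i$, a contradiction.
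\end{proof}

\paragraph{The lower bound.}
Fix a stage $j$. Assign each $i\in X$ either to a hint as in (A) or to a set $Y$ as in (B). Tasks with the same assignment form a piece of a partition of $X$. By Lemma \ref{levels}(d), we may keep at most $m$ pieces whose costs sum to at least $C(X)$. Let $\Y_{h,j}$ be the family of sets $Y$ with $\tp(Y)\ge h$ to which a kept piece $Z$ with $\lev(Z)\ge h$ is assigned. Then $|\Y_{h,j}|\le m$. If $j<J_h$, each member of $\Y_{h,j}$ is blocked in both $M_{h,j}$ and $M_{h,j+1}$.

Bound the cost of each kept piece by Lemma \ref{levels}(c), multiply by $\lambda_j$, and sum over all $j\ge1$. Writing $Q_{\mathrm{hint}}$ for the number of queries to hints, we get
\begin{equation}\label{cover}
C(X)\le Q_{\mathrm{hint}}+\sum_{h=1}^LP_h,\qquad\text{where}\quad P_h=\sum_{j\ge1}\lambda_j\sum_{Y\in\Y_{h,j}}d_h(Y).
\end{equation}
It remains to compare $P_h$ with $Q_h=\sum_jQ_{h,j}$. Fix $h$, and write $J=J_h$.

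First consider the terms of $P_h$ with $j\ge j_0:=\max\{J,1\}$. We have $\sum_{j\ge j_0}\lambda_j=R\lambda_{j_0}$ and $\sigma_{h,j_0}<2N$. So these terms total at most
\begin{equation}\label{tail}
2m\theta_hR\lambda_{j_0}\le4mRsN.
\end{equation}

Let $P'_h$ be the sum of the other terms, those with $j<J$. We may assume $J\ge2$, since otherwise $P'_h=0$. A \emph{run} is a set $Y$ together with a maximal interval $[\alpha,\beta]\subseteq[J-1]$ of stages $j$ for which $Y\in\Y_{h,j}$. Extend each run to the track $(Y,[\alpha,\beta+1])$. These tracks form an admissible set, and $Y$ is blocked in every maze along its track. Sum (\ref{mazecost}) over $j$, and apply Lemma \ref{mazes}(iii), then (\ref{telescope}), and then Lemma \ref{levels}(a):
\begin{align*}
Q_h&\ge2s\sum_{\text{runs}}\Big(\sum_{j=\alpha}^{\beta+1}w_{h,j}(Y)-\frac N8+1\Big)-2smlR\\
&\ge\sum_{\text{runs}}\Big(d_h(Y)\sum_{j=\alpha}^{\beta+1}\lambda_j-\frac{sN}4\Big)-2smlR\\
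&\ge P'_h+\frac s4\sum_{\text{runs}}\Big(\frac{\sigma_{h,\beta+1}}m-N\Big)-2smlR.
\end{align*}
A summand in the last line is negative only if $N\le\sigma_{h,\beta+1}<mN$. At most $R\lceil\log m\rceil$ values of $\beta$ satisfy this, and at most $m$ runs end at each. Together with (\ref{tail}), this gives
\[P_h-Q_h\le4mRsN+\tfrac14mRsN\lceil\log m\rceil+2smlR=O\big(lm^5\log^2(2m)\big).\]
Since $L\le m$, inequality (\ref{cover}) shows that the tree made at least $C(X)-O(lm^6\log^2(2m))$ queries. As $\log^2(2m)=O(m)$, Lemma \ref{approx} follows from Lemma \ref{mazes}. \qed

\subsection{Construction of Mazes}

It remains to prove Lemma \ref{mazes}. We describe $M_j$, dropping the index $j$ from its parameters where possible. Put
\[n=\lceil8m\sigma_j\rceil,\qquad k=5(l+\lceil\log n\rceil),\qquad r=\lceil10n/k\rceil,\qquad q=2^{41}r,\qquad b=\lceil\log r\rceil.\]
Since $n\ge l$, we have $10\le k\le10n$. Hence $r\le n$, $b\le k/5$ and $kr\le20n$.

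The maze has two parts. The first consists of $k$ columns of $q$ cells each. Every entrance $H_Y$ contains one cell from each column, to be chosen below. The second part consists of $2^b$ disjoint \emph{rooms} of $k$ cells each, named by $b$-bit strings. There are $kq+k2^b=O(kr)=O(m\sigma_j)$ cells in all, with an absolute implied constant. This gives (i).

A \emph{node} is an entrance or a room, with its $k$ cells in a fixed order. Entrances of different sets count as different nodes. A node \emph{points to} the room named by the first $b$ bits of $\Dec_{k/5}$, applied to the bits of its cells. The walk of $Y$ goes through the cells of $H_Y$, then through those of the room to which $H_Y$ points, and so on.

\paragraph{Choosing the entrances.}
We choose the entrances so that (iii) holds and, in addition, every maze satisfies
\begin{equation}\label{expand}
\ov(\Y)\le k|\Y|/20\qquad\text{whenever }|\Y|\le2r.
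\end{equation}

If $n\ge4^l$, then $k\le10\log n$, so $r\ge n/\log n\ge\sqrt n/2$ and $q\ge2^l$. In this case we take pairwise disjoint entrances, and all overlaps vanish. Call the other mazes \emph{small}. They have $k\le15l$. They form an interval of at most $2lR$ stages, since $\sigma_{j-R}\ge2\sigma_j$. In the small mazes, choose the cell of each entrance in each column uniformly and independently.

If the choices for a family $\Y$ are revealed one at a time, then $\ov(\Y)$ counts those that repeat an earlier choice. For a family of $u\le2r$ sets, each choice is a repeat with conditional probability at most $2r/q=2^{-40}$. So the family violates (\ref{expand}) with probability at most $2^{ku}\cdot2^{-40ku/20}=2^{-ku}$. Thus (\ref{expand}) fails in a given maze with probability at most $\sum_{u\ge1}2^{(l-k)u}\le n^{-3}$. Since
\[\sum_j1/\sigma_j\le R/N,\]
the probability that it fails in some maze is at most $R/N^3<1/3$.

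For (iii), we may cut every track down to the small mazes and discard those that become empty. Fix an admissible set of $p\ge1$ such tracks, and let $W$ be its total overlap. It involves at most $2mk_j$ choices in $M_j$, each a repeat with conditional probability at most $2m/q_j$. Using $q_j\ge r_j\ge80m\sigma_j/k_j$ and $k_j\le15l$, and summing over the small mazes, we get
\[\mathbb{E}\big[2^W\big]\le\exp\Big(\sum_j\frac{4m^2k_j}{q_j}\Big)\le\exp\Big(\sum_j\frac{12ml^2}{\sigma_j}\Big)\le\exp\Big(\frac{12ml^2R}N\Big)\le2^{mlR}.\]
Let $\gamma=l+2\log(2lR)+2$. By Markov's inequality, $W>mlR+p\gamma$ with probability at most $2^{-p\gamma}$. There are at most $2^l(2lR)^2=2^{\gamma-2}$ tracks within the small mazes. So the probability that some admissible set exceeds its bound is at most $\sum_{p\ge1}4^{-p}=1/3$. Since $R\le Kl^2$ and $N=Kl$, we have $\gamma\le N/8-1$ for large $K$. Hence some choice of entrances satisfies both (\ref{expand}) and (iii), and we fix it.

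\paragraph{Security.}
Finally we prove (ii). Let $A$ be a set of at most $n$ cells, and let $\V$ be a family of nodes. Call $v\in\V$ \emph{free in $\V$} (relative to $A$) if at most $k/5$ of its cells lie in $A$ or in other members of $\V$. Call $\V$ \emph{stuck} if $|\V|\le2r$ and no member is free in $\V$.

A stuck family is in fact smaller than this. Count the pairs $(v,c)$ in which $v\in\V$ and $c$ is a cell of $v$. Rooms share no cells with other nodes. So the pairs in which $c$ also lies in another member number at most twice the overlap of the entrances in $\V$, and hence at most $k|\V|/10$ by (\ref{expand}). Of the other pairs, at most $|A|$ have $c\in A$. Therefore $k|\V|/5\le k|\V|/10+|A|$, that is,
\[|\V|\le10|A|/k\le r.\]
It follows that the union of two stuck families is stuck. So there is a largest one, which we denote by $\cl(A)$. It has at most $r$ members, it can only grow as $A$ grows, and $\cl(\emptyset)=\emptyset$. It contains every node whose cells all lie in $A$.

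Let $A$ be the set of frozen cells. The adversary maintains the following invariant: \emph{under $z$, the members of $\cl(A)$ point to distinct rooms.}

Suppose that a new cell is named, enlarging $A$ to $A'$. A family $\V$ with $\cl(A)\subsetneq\V\subseteq\cl(A')$ is not stuck relative to $A$, so it has a member that is free relative to $A$. That member is not in $\cl(A)$, whose members are not free even in $\cl(A)$. Starting from $\cl(A')$, remove such members one by one, and reverse the order. This lists $\cl(A')\setminus\cl(A)$ as $v_1,v_2,\ldots$, with each $v_e$ free in $\cl(A)\cup\{v_1,\ldots,v_e\}$ relative to $A$.

For $e=1,2,\ldots$ in turn, choose a room to which no member of $\cl(A)\cup\{v_1,\ldots,v_{e-1}\}$ points. There is one, because $2^b\ge r$. By Claim \ref{decoder}, we can make $v_e$ point to it without changing $z$ on $A$ or on any of those nodes. This restores the invariant.

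Now consider initial segments of the walks of the sets in a family $\Y$, consisting entirely of frozen cells. Every node that a segment passes through and leaves belongs to $\cl(A)$. These nodes point to distinct rooms, and no node points to an entrance. Tracing the walks backward, we see that no room is entered twice, either by one segment or by two. So cells are repeated only within entrances, and there are at most $\ov(\Y)$ repetitions. The maze is therefore $n$-secure.

This proves Lemma \ref{mazes}, and with it Lemma \ref{approx} and Theorem \ref{main}. \qed

\end{document}
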